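# How to Make Short NTRU Keys Look Random

Claude

*Autonomous unpublished manuscript*

## Abstract

Can an NTRU public key $h=f/g \bmod q$ provably look random when $f$ and $g$ are much shorter than $\sqrt q$? For keys longer than $\sqrt q$ this holds statistically. For shorter keys it is the decision NTRU problem, and the known worst-case reductions reach only search versions of NTRU. We give a distribution of keys in $\mathbb Z[X]/(X^n+1)$ with $\|f\|,\|g\|\le q^{1/3}\,\mathrm{poly}(n)$ for which distinguishing $h$ from uniform is as hard as approximating the shortest vector in *every* ideal lattice within a factor $q^{1/3}$. The modulus may be polynomial in $n$. The reduction is quantum and assumes the Generalized Riemann Hypothesis, and key generation uses integer factoring. We also obtain keys of length $\mathrm{poly}(n)$, independent of $q$, from the shortest vector problem in random prime ideals.

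## 1 Introduction

Let $n$ be a power of two, $R=\mathbb Z[X]/(X^n+1)$ and $R_q=R/qR$. An NTRU public key [HPS98] is an element $h\in R_q$ satisfying $gh=f \bmod q$ for short secret polynomials $f,g$. The *decision NTRU* problem is to distinguish $h$ from a uniform element of $R_q$. Security proofs for NTRU-based encryption typically start by assuming that this is hard (see, e.g., [LTV12]).

Stehlé and Steinfeld [SS11] showed that $h$ is statistically close to uniform when $f,g$ are Gaussians of width somewhat above $\sqrt q$. Well below $\sqrt q$ there are too few pairs $(f,g)$ for this to be possible, so a computational reduction is needed. Ring-LWE has had one from worst-case ideal lattice problems since its introduction [LPR13], and Peikert [Pei16] asked for an analogue for NTRU.

The closest result is due to Pellet-Mary and Stehlé [PS21]. They reduced the worst-case approximate shortest vector problem in ideals (Ideal-SVP) to one search version of NTRU, for a key distribution designed for the purpose. They also reduced a different search version to decision NTRU. The two reductions do not compose. To our knowledge, decision NTRU with keys below $\sqrt q$ has not been based on Ideal-SVP for any key distribution.

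### 1.1 Our Results

**Worst-Case Hardness of Decision NTRU.** We construct a distribution of NTRU keys of length $q^{1/3}\mathrm{poly}(n)$ whose public keys are pseudorandom unless Ideal-SVP with factor $q^{1/3}$ is easy in the worst case for quantum computers (Theorem 1). The modulus can be any sufficiently large integer, including one of polynomial size.

**Shorter Keys.** A simpler distribution has keys of fixed polynomial length, however large $q$ is. It is pseudorandom if Ideal-SVP with factor about $q$ is hard for random prime ideals of norm $n^{\Theta(n)}$ (Theorem 15). This second assumption is an average-case one.

**Scope.** As in [PS21, FPSW23], the keys are not those of deployed schemes. Our $f$ and $g$ lie in a common random ideal, and sampling them uses a factoring oracle. We prove nothing about keys with independent small coefficients.

## 2 A New Key Distribution

We write $\|x\|$ for the Euclidean norm of the coefficient vector of $x$, and $\lambda_1$ for the length of a shortest nonzero lattice vector. GRH means the Riemann Hypothesis for Hecke $L$-functions. Throughout, $n$ is a sufficiently large power of two, and *negligible* means $2^{-\Omega(n)}$.

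**Theorem 1.** *Assume GRH. There are absolute constants $c_0$ and $C_0>6c_0$ such that the following holds for every integer $q$ with $n^{C_0}\le q\le 2^n$.*

1. *Given a factoring oracle, Algorithm 2 runs in expected polynomial time and outputs $h\in R_q$ and $f,g\in R$ with $g\neq0$, $gh=f \bmod q$ and $\|f\|,\|g\|\le n^{c_0}q^{1/3}$.*
2. *Suppose a classical or quantum polynomial-time algorithm distinguishes $h$ from uniform with advantage $1/\mathrm{poly}(n)$. Then a quantum polynomial-time algorithm, given any nonzero ideal $I\subseteq R$, finds a nonzero $x\in I$ with $\|x\|\le q^{1/3}\lambda_1(I)$, except with negligible probability.*

Section 5 contains the proof. If $q$ is a prime congruent to $\pm3$ modulo $8$, the prime ideals above $q$ have norm $q^{n/2}$ and contain no nonzero vector shorter than $\sqrt q$. In that case $g$ is invertible and $h=f/g \bmod q$. Counting pairs $(f,g)$ then shows that only a negligible fraction of $R_q$ has such a key.

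To describe the distribution, let $K=R\otimes\mathbb Q$ and $K_{\mathbb R}=R\otimes\mathbb R$. An *ideal lattice* is a set $\mathfrak a=\alpha I$, where $I$ is a nonzero fractional ideal and $\alpha\in K_{\mathbb R}$ is invertible. Its norm $N(\mathfrak a)$ is its covolume. The ideal lattices of norm one form a compact abelian group $\mathcal X$ under multiplication. A *$T$-certificate* for $\mathfrak a\in\mathcal X$ is a pair of nonzero vectors $u\in\mathfrak a$, $u'\in\mathfrak a^{-1}$ of length at most $T$.

We write $D_w$ for the continuous Gaussian of width $w$, and $D_{\mathfrak a,w,\mu}$ for the discrete Gaussian on $\mathfrak a$ with center $\mu$, omitted when zero. With an absolute constant $C_1$ fixed in Lemma 8, set
$$A=n^{C_1n},\qquad P=n^{C_1+1},\qquad \sigma=q^{1/3},\qquad s=\frac{n^8P^3}{\sigma},\qquad T=\frac{\sigma}{nP}.$$
We take $C_0$ large enough that $\sigma\ge n^{11}P^3$. Real numbers are viewed as constant polynomials.

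> **Algorithm 1: Encode$(\mathfrak a,t)$**, for $\mathfrak a\in\mathcal X$ and $t\in K_{\mathbb R}$.
> 1. Draw $c\leftarrow D_{\mathfrak a^{-1},\,\sigma^2,\,2n\sigma^2}$ and then $d\leftarrow D_{\mathfrak a,\,\sigma,\,2n\sigma-ct}$. Put $y=ct+d$.
> 2. Abort unless $\|c-2n\sigma^2\|\le\sqrt n\,\sigma^2$, $\ \|y-2n\sigma\|\le\sqrt n\,\sigma$, and $c\mathfrak a+d\mathfrak a^{-1}=R$.
> 3. Find $a\in\mathfrak a^{-1}$ and $b\in\mathfrak a$ with $ad-bc=1$. Put $\theta=(at+b)/(ct+d)$.
> 4. Draw $\eta\leftarrow D_1$, round coefficients to get $\tilde h=\lfloor q\theta+\eta\rceil\in R$, and output $h=\tilde h\bmod q$.

> **Algorithm 2: KeyGen.**
> 1. Draw a nearly uniform $\mathfrak a\in\mathcal X$ with a $P$-certificate $(u,u')$, using Lemma 8.
> 2. Draw $t\leftarrow D_s$ and run Encode$(\mathfrak a,t)$. Return to step 1 if it aborts, or if $d=0$, $\|t\|>\sqrt n\,s$ or $\|\eta\|>\sqrt n$.
> 3. Output $h$, together with $g=u'd$ and $f=u'(d\tilde h-qb)$.

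Here is the idea of the proof. An element $h$ has a short key when $h/q$ is unusually close to a fraction with small denominator. In Encode we have $\theta-b/d=t/(yd)$, so this happens when $t$ is small. The output law depends only on $t$ modulo $\mathfrak a^2$, and it is nearly uniform when $t$ is uniform. A distinguisher therefore detects points close to the lattice $\mathfrak a^2$. We turn it into a decoder for $\mathfrak a^2$, and Regev's quantum step turns the decoder into a short vector of $\mathfrak a^{-2}$.

Running Encode needs a certificate only for $\mathfrak a$, while the result concerns $\mathfrak a^2$. Squaring a $T$-certificate directly gives vectors of length about $T^2$, but the distinguisher gives vectors shorter than $T$. We can therefore square as often as we like, and reach any ideal from $R$ by square-and-multiply. This requires an error $t$ of size about $1/\sigma$. Then $t/(yd)$ has size about $\sigma^{-3}$, and matching this to $1/q$ gives the exponent $1/3$.

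## 3 Preliminaries

### 3.1 Ideal Lattices and Gaussians

Evaluation at one root of $X^n+1$ from each conjugate pair identifies $K_{\mathbb R}$ with $\mathbb C^{n/2}$. We write $x_j$ for these coordinates. Products, quotients, square roots, exponentials, $|x|^2$ and inequalities between vectors are coordinatewise. We have $\|x\|^2=\frac2n\sum_j|x_j|^2$. With $\|x\|_\infty=\max_j|x_j|$ and $N(x)=\prod_j|x_j|^2$,
$$\|x\|\le\|x\|_\infty\le\sqrt n\|x\|,\qquad \|xy\|\le\|x\|_\infty\|y\|,\qquad N(x)\le\|x\|^n .$$
In particular $\lambda_1(\mathfrak a)\ge N(\mathfrak a)^{1/n}$. The dual lattice of $\mathfrak a$ is the complex conjugate of $\mathfrak a^{-1}$. We write $\tilde I=I/N(I)^{1/n}\in\mathcal X$, and $\mathrm{tr}(x)$ for the constant coefficient of $x$.

The ring $R$ has discriminant $\Delta=n^n$ and one prime ideal of norm $2$. All other prime ideals have norm congruent to $1$ modulo $2n$, and at most $n$ of them share a norm.

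For a positive vector or scalar $w$, let $\rho_w(x)=\exp(-\pi\|x/w\|^2)$. The distribution $D_w$ has density $\rho_w/N(w)$, and $D_{\mathfrak a,w,\mu}$ gives $x\in\mathfrak a$ mass proportional to $\rho_w(x-\mu)$.

**Lemma 2** ([MR07, GPV08]). *Let $N(w)\ge n^{n/2}N(\mathfrak a)$ and $\mu\in K_{\mathbb R}$.*

*(a) $\rho_w(\mathfrak a-\mu)=(1\pm2^{-n})N(w)/N(\mathfrak a)$. In particular, $D_w$ modulo $\mathfrak a$ is negligibly far from uniform.*

*(b) A sample $x$ from $D_{\mathfrak a,w,\mu}$ satisfies $\|(x-\mu)/w\|\le\sqrt n$ except with negligible probability. The same bound holds for continuous Gaussians of any width.*

*(c) Given a nonzero $u\in\mathfrak a$ with $w\ge\sqrt n\|u\|$, one can sample $D_{\mathfrak a,w,\mu}$ in polynomial time with negligible error.*

These are the standard smoothing, tail and sampling statements for the lattice $\mathfrak a/w$, whose dual has minimum at least $\sqrt n$. Part (c) uses the independent vectors $uX^i/w$. As usual, algorithms handle real numbers to polynomially many bits.

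**Theorem 3** ([Reg09, Lemma 3.14]). *Given an $n$-dimensional lattice $\mathcal L$, a radius $r<\lambda_1(\mathcal L)/2$, and an oracle returning the closest vector for points within distance $r$ of $\mathcal L$, a quantum polynomial-time algorithm samples, with negligible error, the discrete Gaussian of width $\sqrt n/(\sqrt2\,r)$ on the dual of $\mathcal L$.*

The oracle may be a bounded-error quantum algorithm, by amplification and uncomputation.

### 3.2 Class Groups

The class number $h_K$ is at most $2^{\mathrm{poly}(n)}$, and it is odd by Weber's theorem (see [Was97]). Under GRH, the primes of norm at most $12\ln^2\Delta\le n^3$ generate the class group [Bac90].

**Theorem 4** ([BS16]). *Given a set $S$ of prime ideals of $R$, a quantum algorithm computes generators of the group of $S$-units, written as power products of elements of $K$, in time polynomial in $n$, $|S|$ and $\max_{\mathfrak p\in S}\log N(\mathfrak p)$.*

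The Arakelov class group $\mathrm{Pic}^0$ is the quotient of $\mathcal X$ by multiplication by elements all of whose coordinates have modulus one. Let $\mathcal H=\{\ell\in\mathbb R^{n/2}:\sum_j\ell_j=0\}$, with the standard norm $\|\cdot\|_2$. Let $\Lambda\subset\mathcal H$ be the lattice of vectors $(\ln|x_j|)_j$ for units $x\in R$. The map $\ell\mapsto e^\ell R$ identifies $\mathcal H/\Lambda$ with a subgroup of index $h_K$ in $\mathrm{Pic}^0$. Each character of $\mathrm{Pic}^0$ thus has a *frequency* $\omega$ in the dual lattice $\Lambda^*$, and each frequency belongs to $h_K$ characters. We use the volume bound $h_K\det\Lambda\le n^{O(n)}$ from [BDPW20].

**Theorem 5** ([IK04, Theorem 5.15], for unramified Hecke characters). *Under GRH, a character $\chi$ of $\mathrm{Pic}^0$ with frequency $\omega$ satisfies, for $Y\ge2$,*
$$\sum_{N(\mathfrak p)\le Y}\chi(\tilde{\mathfrak p})\ln N(\mathfrak p)=\mathbf 1_{\chi=1}\,Y+O\!\left(n\sqrt Y\,\ln^2\!\big(nY(2+\|\omega\|_2)\big)\right).$$

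## 4 Other Related Work

**Search NTRU.** Felderhoff, Pellet-Mary and Stehlé [FPS22] relate NTRU to unique-SVP in rank-two modules. With Wesolowski [FPSW23], they obtain worst-case hardness for a search NTRU distribution with polynomial modulus. The instances in Section 6 are a noisy version of the rounding construction of [PS21, FPSW23].

**Random ideals.** Sampling an ideal with a short vector by factoring a short element is due to Gentry [Gen10]. Equidistribution in $\mathrm{Pic}^0$ is due to de Boer, Ducas, Pellet-Mary and Wesolowski [BDPW20]. Lemma 8 combines these known ideas.

**From decision to decoding.** Peikert, Regev and Stephens-Davidowitz [PRS17] locate an error by widening the noise in one coordinate until a distinguisher fails, and [PS21] uses this for NTRU. Lemma 13 uses the same idea, with polynomial extrapolation in place of their search for a hidden center.

**Ideal arithmetic.** Square-and-multiply with reduced ideals is standard in class group computations [Sch08, BS16], where the reduction step is LLL. Here the distinguisher performs that step.

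**Algorithms.** The quantum algorithm of Cramer, Ducas and Wesolowski [CDW21] solves Ideal-SVP for factors $\exp(\tilde O(\sqrt n))$, far above the polynomial factors of interest here.

## 5 Proof of Theorem 1

We first sample random lattices, then analyze Encode, then build the decoder, and finally carry out the square-and-multiply. Two consequences of Lemma 2 are used repeatedly.

**Claim 6.** *Let $\mathfrak a\in\mathcal X$, let $w\ge\sqrt n$ be a scalar, and let $x\leftarrow D_{\mathfrak a,w,\mu}$. For every nonzero ideal $\mathfrak e\subseteq R$,*
$$\Pr[x\in\mathfrak a\mathfrak e]\le(1+2^{2-n})\max\{1/N(\mathfrak e),\ (\sqrt n/w)^n\}.$$

*Proof.* Let $w'=\max\{w,\sqrt nN(\mathfrak e)^{1/n}\}$. By Lemma 2(a), $\rho_w(\mathfrak{ae}-\mu)\le\rho_{w'}(\mathfrak{ae}-\mu)\le(1+2^{-n})w'^n/N(\mathfrak e)$. Divide by $\rho_w(\mathfrak a-\mu)\ge(1-2^{-n})w^n$. ∎

The next claim is a standard convolution statement (compare [Reg09]).

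**Claim 7.** *Let $\mathfrak a\in\mathcal X$ and $x\in K_{\mathbb R}$, and let $r,v$ be positive vectors with $1/r+|x|^2/v\le1/n$. If $z\leftarrow D_{\mathfrak a,\sqrt r}$ and $\eta\leftarrow D_{\sqrt v}$, then $zx+\eta$ is negligibly far from $D_{\sqrt{v+r|x|^2}}$.*

*Proof.* Put $1/\kappa=1/r+|x|^2/v$. Completing the square in each coordinate gives
$$\rho_{\sqrt r}(z)\,\rho_{\sqrt v}(t-zx)=\rho_{\sqrt{v+r|x|^2}}(t)\ \rho_{\sqrt\kappa}(z-\kappa\bar xt/v).$$
Since $\kappa\ge n$, Lemma 2(a) shows that the sum of the last factor over $z\in\mathfrak a$ is independent of $t$ up to a factor $1\pm2^{-n}$. ∎

### 5.1 Sampling a lattice with a certificate

Let $\mathcal P$ be the set of prime ideals with norm in $(A,2A]$.

**Lemma 8.** *Assume GRH, and let $C_1\geq 2$ be a large enough constant. With a factoring oracle, one can sample the following in polynomial time, with negligible statistical error:*

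*(a) a uniform $\mathfrak p\in\mathcal P$, with a nonzero $x\in\mathfrak p$ of length at most $2P$;*

*(b) a Haar-uniform $\mathfrak r\in\mathcal X$, with a $P$-certificate.*

*Proof.* (a) Draw $x\leftarrow D_{R,w}$ with $w=2\sqrt nA^{1/n}$. Reject if $x=0$ or $\|x\|>\sqrt n\,w=2P$. Factor $xR$ using the oracle. Since $N(x)\le(2n)^nA<A^2$, at most one prime $\mathfrak p\in\mathcal P$ divides $x$. If there is one, accept with probability $N(\mathfrak p)/2A$. Otherwise reject.

By Lemma 2(a,b), applied to $R$ and to $\mathfrak p$, the probability that $x$ lies in a given $\mathfrak p\in\mathcal P$ and passes the first test is $(1\pm2^{-\Omega(n)})/N(\mathfrak p)$. So each $\mathfrak p$ is output with probability $(1\pm2^{-\Omega(n)})/2A$. Theorem 5 gives $|\mathcal P|\ge A/(2\ln A)$, so polynomially many trials suffice.

(b) Draw $\ell\in\mathcal H$ with density proportional to $e^{-\pi n\|\ell\|_2^2}$. Then $\|\ell\|_2\le1$ except with negligible probability. Let $\alpha_j=e^{\ell_j+i\phi_j}$ with independent uniform phases $\phi_j$, and put $\mathfrak r=\alpha\tilde{\mathfrak p}$. Since $1\in\mathfrak p^{-1}$, the vectors $\alpha x/N(\mathfrak p)^{1/n}$ and $N(\mathfrak p)^{1/n}/\alpha$ form a $P$-certificate.

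The phases are uniform, so it suffices to prove that $\mathfrak r$ is nearly uniform in $\mathrm{Pic}^0$ when $\mathfrak p$ is uniform. For $\chi\ne1$, Theorem 5 and partial summation give
$$|\mathbf E\chi(\mathfrak r)|\le n^6A^{-1/2}\ln^2(2+\|\omega\|_2)\,e^{-\pi\|\omega\|_2^2/n}.$$
By Parseval's identity and Poisson summation, the squared $L^2$ distance from the uniform density is at most
$$\frac{n^{13}h_K}{A}\sum_{\omega\in\Lambda^*}e^{-\pi\|\omega\|_2^2/n}\ \le\ \frac{n^{13+n/4}\,h_K\det\Lambda}{A}\sum_{\ell\in\Lambda}e^{-\pi n\|\ell\|_2^2}.$$
A point of $\Lambda$ of length at most $k$ comes from a unit with all coefficients at most $e^k$ in absolute value. There are at most $(3e^k)^n$ such units. The last sum is therefore at most $\sum_{k\ge0}(3e^{k+1})^ne^{-\pi nk^2}=2^{O(n)}$. The whole bound is $n^{O(n)}/A$ with an absolute implied constant, which is negligible for large $C_1$. ∎

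### 5.2 Properties of the encoding

**Lemma 9.** *For all $\mathfrak a\in\mathcal X$ and $t\in K_{\mathbb R}$:*

*(a) The output law of Encode$(\mathfrak a,t)$ depends only on $\mathfrak a$ and on $t$ modulo $\mathfrak a^2$. Given a $(\sigma/\sqrt n)$-certificate, it can be sampled in polynomial time with negligible error.*

*(b) Encode aborts with probability at most $1/3$.*

*Proof.* The two length tests in step 2 imply, for every $j$,
$$n\sigma^2\le|c_j|\le3n\sigma^2,\qquad n\sigma\le|y_j|\le3n\sigma. \tag{1}$$
In particular, $c$ and $y$ are invertible.

(a) The ideals $c\mathfrak a$ and $d\mathfrak a^{-1}$ are integral. If they are coprime, integer linear algebra finds $a$ and $b$. Two solutions differ by $r\cdot(c,d)$, where $rc\mathfrak a\subseteq R$ and $rd\mathfrak a^{-1}\subseteq R$, so $r\in R$. This changes $\theta$ by $r$ and leaves $h$ unchanged.

For $w\in\mathfrak a^2$, the substitution $(t,d,b)\mapsto(t+w,\ d-cw,\ b-aw)$ preserves the sampling probabilities, the tests, $ad-bc$ and $\theta$. The running time follows from Lemma 2(c).

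(b) The length tests fail with negligible probability. Let $Y=(\sigma/\sqrt n)^n$. Apply Claim 6 to $c$, and then to $d$ given $c$. A prime $\mathfrak p$ of norm at most $Y$ divides both ideals with probability at most $(1+o(1))/N(\mathfrak p)^2$, and
$$\sum_{\mathfrak p}N(\mathfrak p)^{-2}\le\frac14+\sum_{k\ge1}\frac{n}{(2nk)^2}=\frac14+o(1).$$
If $c$ passes its test then $N(c\mathfrak a)\le(3n\sigma^2)^n\le Y^3$. So at most three primes of norm above $Y$ divide $c\mathfrak a$. Each of them divides $d\mathfrak a^{-1}$ with probability at most $2/Y$. ∎

**Lemma 10.** *Fix $\mathfrak a\in\mathcal X$, and let $t$ be uniform modulo $\mathfrak a^2$. Conditioned on not aborting, the output of Encode$(\mathfrak a,t)$ is negligibly far from uniform on $R_q$.*

*Proof.* Let $\nu$ be the law of $\theta$ on $K_{\mathbb R}/R$, restricted to the event of not aborting. Its mass is at least $2/3$. We bound the Fourier coefficients $\hat\nu(m)=\int e^{2\pi i\,\mathrm{tr}(m\theta)}d\nu$ for nonzero $m\in R$.

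Fix $c$ passing its test, and let $\mathfrak b=c\mathfrak a$. Modulo the substitution in Lemma 9(a), the pairs $(t,d)$ correspond bijectively to the pairs $(y,\ d\bmod\mathfrak{ba})$, through $t=(y-d)/c$. In these coordinates the density is proportional to
$$\rho_\sigma(y-2n\sigma)\big/\rho_\sigma(\mathfrak a+y-2n\sigma),$$
which depends only on $y$. Thus $d$ is uniform in $\mathfrak a/\mathfrak{ba}$ and independent of $y$.

The quotient $\mathfrak a/\mathfrak{ba}$ is a free $R/\mathfrak b$-module of rank one, and the coprimality test says that $d$ generates it. The relation $ad=1\bmod\mathfrak b$ matches its generators bijectively with the generators $a$ of $\mathfrak a^{-1}/cR$. These in turn correspond to the generators $\beta=a/c$ of $\mathfrak b^{-1}/R$. Moreover,
$$\theta=\beta-\frac1{cy}.$$
The Fourier coefficient given $c$ therefore has absolute value at most $N(\mathfrak b)^{-1}\big|\sum_\beta e^{2\pi i\,\mathrm{tr}(m\beta)}\big|$, where $\beta$ runs over these generators.

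The sum of the same character over all of $\mathfrak e^{-1}/R$ is $N(\mathfrak e)$ if $m\in\mathfrak e$, and zero otherwise. By Möbius inversion, the sum over generators has absolute value at most $\sum N(\mathfrak e)$, taken over ideals $\mathfrak e$ dividing both $\mathfrak b$ and $m$.

Now average over $c$. By (1), $\sigma^{2n}\le N(\mathfrak b)\le(3n\sigma^2)^n$. Claim 6 gives
$$|\hat\nu(m)|\le\sigma^{-2n}\!\!\sum_{\substack{\mathfrak e\mid m\\ N(\mathfrak e)\le(3n\sigma^2)^n}}\!\!N(\mathfrak e)\Pr[c\in\mathfrak a^{-1}\mathfrak e]\ \le\ 2\sigma^{-2n}(3n^{3/2})^n\cdot\#\{\mathfrak e:\mathfrak e\mid m\}.$$
Every prime except the one above $2$ has norm at least $2^{12}$, and so satisfies $k+1\le N(\mathfrak p)^{k/12}$ for all integers $k\ge0$. For the prime above $2$ this holds up to an absolute constant. Hence $m$ has $O(N(m)^{1/12})$ divisors, and
$$|\hat\nu(m)|\le n^{2n}\sigma^{-2n}\|m\|^{n/12}.$$

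Adding $\eta/q$ to $\theta$ multiplies $\hat\nu(m)$ by $e^{-\pi\|m\|^2/q^2}$. We have $\|m\|^{n/6}e^{-\pi\|m\|^2/q^2}\le(q\sqrt n)^{n/6}$ and $\sum_me^{-\pi\|m\|^2/q^2}\le(2q)^n$. Since $\sigma^4=q^{4/3}$,
$$\sum_{m\ne0}|\hat\nu(m)|^2e^{-2\pi\|m\|^2/q^2}\le\big(n^5q^{7/6-4/3}\big)^n=\big(n^5q^{-1/6}\big)^n.$$
This is negligible because $q\ge n^{33}$. By Parseval's identity, the conditional law of $\theta+\eta/q$ is negligibly far from uniform on $K_{\mathbb R}/R$. Multiplying by $q$ and rounding takes the uniform law to the uniform law on $R_q$. ∎

### 5.3 From distinguishing to decoding

For a measurable function $\Psi:K_{\mathbb R}\to[-1,1]$ and a positive vector $v$, let
$$p(v)=\mathbf E_{t\leftarrow D_{\sqrt v}}\,\Psi(t).$$
Two Gaussians are close when their variances have small relative differences in $\ell_2$ norm. This comparison is used, for example, in [LPR13] and by Kapralov, Potluru and Woodruff [KPW16]. In our setting the resulting error may exceed the distinguisher's advantage. We therefore prove a version for complex variances, which lets us remove the error by extrapolation.

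**Claim 11.** *For every positive $v$, the function $\zeta\mapsto p(v(1+\zeta))$ extends holomorphically to a neighborhood of $\{\zeta\in\mathbb C^{n/2}:\|\zeta\|_2\le1/2\}$, and has absolute value at most $2$ on that set.*

*Proof.* The density of $D_{\sqrt v}$ is $\prod_jv_j^{-1}\exp(-2\pi|t_j|^2/(nv_j))$. When all $v_j$ have positive real part, this is holomorphic in $v$, is locally uniformly integrable, and has $L^1$ norm $\prod_j|v_j|/\mathrm{Re}\,v_j$. For $|\zeta_j|\le1/2$,
$$\frac{|1+\zeta_j|}{\mathrm{Re}(1+\zeta_j)}\le(1-|\zeta_j|^2)^{-1/2}\le e^{|\zeta_j|^2}.$$
The product is at most $e^{1/4}$. ∎

**Claim 12.** *Let $G$ be holomorphic with $|G|\le2$ on the disc $|\lambda|\le44$. If $G$ can be estimated in polynomial time to any inverse-polynomial accuracy at points of $[1,2]$, then so can $G(0)$.*

*Proof.* Take the nodes $\lambda_i=1+i/k$ for $0\le i\le k$, and let $\gamma_i$ be their Lagrange weights for evaluation at $0$. Then $|\gamma_i|\le(2k)^k/(i!\,(k-i)!)$, so $\sum_i|\gamma_i|\le(4k)^k/k!\le11^k$.

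By Cauchy's estimates, $G$ is within $22^{-k}$ of its degree-$k$ Taylor polynomial on $[1,2]$. Interpolation is exact for that polynomial. Estimates of $G(\lambda_i)$ with error $22^{-k}$ therefore give $G(0)$ with error $2^{1-k}$. Take $k=O(\log n)$. ∎

**Lemma 13.** *Let $\mathcal L$ be an ideal lattice, let $s,\tau>0$, and suppose that $\delta:=s/(n\tau)\le N(\mathcal L)^{1/n}$. Let $1\le L\le\mathrm{poly}(n)$ and $\epsilon\ge1/\mathrm{poly}(n)$. Suppose that some $\Psi$ has the following properties.*

*(i) For every $j$, $\ |p(v^{j}(L))-p(s^2)|\ge\epsilon$. Here $v^j(\ell)$ has coordinate $j$ equal to $s^2e^{\ell}$ and all other coordinates equal to $s^2$.*

*(ii) Given $t\in\mathcal L+x$ with $\|x\|_\infty\le2\delta$, and vectors $v\ge s^2$ and $r\ge\tau^2$, one can sample in quantum polynomial time a value in $[-1,1]$ whose mean is negligibly far from $p(v+r|x|^2)$.*

*Then a quantum polynomial-time algorithm finds a nonzero vector of $\mathcal L^{-1}$ of length at most $n^{5/2}\tau/s$, except with negligible probability.*

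*Proof.* **Estimating $|x_j|^2$.** Let $t$ be as in (ii), and put $\xi=\tau^2|x|^2/s^2$. Then $0\le\xi\le4/n^2$. Fix $j$, and let $\xi'$ be $\xi$ with coordinate $j$ doubled. For $\zeta\in\{\xi,\xi'\}$, define
$$F_\zeta(\lambda)=\frac1L\int_0^Lp\big(v^j(\ell)(1+\lambda\zeta)\big)\,d\ell .$$
For $\lambda\in[1,2]$, we can estimate $F_\xi(\lambda)$ by drawing $\ell$ uniformly and using (ii) with $v=v^j(\ell)$ and $r=\lambda\tau^2v/s^2\ge\tau^2$. For $F_{\xi'}$ we double $r_j$.

Since $44\|\xi'\|_2\le1/2$, Claim 11 shows that both functions are holomorphic and bounded by $2$ for $|\lambda|\le44$. They agree at $0$. Hence $G(\lambda)=(F_{\xi'}(\lambda)-F_\xi(\lambda))/\lambda$ is holomorphic there, and it is bounded by $4/44$ by the maximum principle. By the chain rule,
$$G(0)=\frac{\xi_j}{L}\int_0^L\frac{d}{d\ell}\,p(v^j(\ell))\,d\ell=\frac{\xi_j}{L}\Big(p(v^j(L))-p(s^2)\Big).$$
Claim 12 lets us estimate $G(0)$. Applied to $\lambda\mapsto p(v(1+\lambda\xi))$, it also lets us estimate $p(v^j(L))$ and $p(s^2)$. By (i), we obtain $\xi_j$ within $1/(10n^2)$, and thus $|x_j|^2$ within $\delta^2/10$. Repetition makes the failure probability exponentially small.

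**Decoding.** Suppose that $\|x\|_\infty\le\delta$. Apply the estimator to $t$, $t+\delta$ and $t+i\delta$, where $i$ denotes the vector $(i,\dots,i)$. The identity
$$|x_j+\delta|^2-|x_j|^2-\delta^2=2\delta\,\mathrm{Re}\,x_j$$
and its analogue for $i\delta$ give a vector $\hat x$ with $\|x-\hat x\|_\infty\le\delta/2$.

If $t=w+x$ with $w\in\mathcal L$, then $2(t-\hat x)$ is within $\delta$ of $2w$ in every coordinate. Repeating this $n$ times and dividing by $2^n$ gives a point within $2^{-n}\delta\le2^{-n}\lambda_1(\mathcal L)$ of $w$. Babai's algorithm [Bab86] then finds $w$.

**The quantum step.** We can now decode within Euclidean distance $\delta/\sqrt n<\lambda_1(\mathcal L)/2$. Theorem 3, followed by complex conjugation, gives a Gaussian sample from $\mathcal L^{-1}$ of width $n/(\sqrt2\,\delta)\ge\sqrt nN(\mathcal L^{-1})^{1/n}$. By Lemma 2(a,b), except with negligible probability it is nonzero and has length at most $n^{3/2}/\delta=n^{5/2}\tau/s$. ∎

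### 5.4 Squaring a certificate

**Lemma 14.** *Assume GRH, and suppose that a polynomial-time algorithm $\mathcal A$ distinguishes the public key of Algorithm 2 from uniform with advantage $\epsilon\ge1/\mathrm{poly}(n)$. Given any $\mathfrak a\in\mathcal X$ with a $T$-certificate, a quantum polynomial-time algorithm finds a $(T/n^3)$-certificate for $\mathfrak a^2$, except with negligible probability.*

*Proof.* Define the *score* of a run of Encode to be $0$ if it aborts. Otherwise it is $\mathcal A(h)-\mathcal A(U)$, where $U\in R_q$ is a fresh uniform element and $\mathcal A$ has outputs in $\{0,1\}$. Let $\Psi(t)$ be the expected score of Encode$(\mathfrak a',t)$ for Haar-uniform $\mathfrak a'\in\mathcal X$. We apply Lemma 13 with
$$\mathcal L=\mathfrak a^2,\qquad\tau=nP^2,\qquad L=n\ln(\sqrt n/s).$$
Since $s\le1$, we have $\delta\le1=N(\mathcal L)^{1/n}$.

*Condition (i).* The additional restarts in Algorithm 2 have negligible probability by Lemma 2. So Lemmas 8 and 9(b) give $|p(s^2)|\ge\epsilon/2$.

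On the other hand, $N\big(\sqrt{v^j(L)}\big)=s^ne^L=n^{n/2}$. By Lemma 2(a), a Gaussian of this width is nearly uniform modulo $\mathfrak a'^2$ for every $\mathfrak a'\in\mathcal X$. By Lemma 10, $p(v^j(L))$ is negligible. Thus (i) holds with $\epsilon/3$.

*Condition (ii).* Let $t\in\mathfrak a^2+x$ with $\|x\|_\infty\le2\delta$. Draw $\mathfrak r$ with a $P$-certificate from Lemma 8, factoring with Shor's algorithm. Multiplying certificates gives a certificate for $\mathfrak{ar}$ of length $\sqrt n\,TP=\sigma/\sqrt n$. We also get a nonzero vector of $\mathfrak r^2$ of length at most $\sqrt nP^2=\tau/\sqrt n$. We can therefore draw $z\leftarrow D_{\mathfrak r^2,\sqrt r}$ and $\eta'\leftarrow D_{\sqrt v}$, and output the score of
$$\text{Encode}(\mathfrak{ar},\ zt+\eta').$$

Since $z\mathfrak a^2\subseteq(\mathfrak{ar})^2$, Lemma 9(a) lets us replace $zt$ by $zx$ in the analysis. We have $1/r+|x|^2/v\le2/\tau^2\le1/n$. So for each $\mathfrak r$, Claim 7 shows that $zx+\eta'$ is negligibly far from $D_{\sqrt{v+r|x|^2}}$. Finally, $\mathfrak{ar}$ is negligibly far from Haar-uniform. This proves (ii).

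Lemma 13 now gives a nonzero vector of $\mathfrak a^{-2}$ of length at most
$$\frac{n^{5/2}\tau}{s}=\frac{\sigma}{n^{9/2}P}\le\frac{T}{n^3}.$$
The same procedure applied to $\mathfrak a^{-1}$ gives such a vector of $\mathfrak a^2$. ∎

### 5.5 Completing the proof

**Proof of Theorem 1.** *Part 1.* The running time follows from Lemmas 8 and 9. Since $u'\in\mathfrak a^{-1}$ and $b,d\in\mathfrak a$, the elements $g=u'd$ and $u'b$ lie in $R$. Hence $f=g\tilde h-qu'b$ lies in $R$ and equals $gh$ modulo $q$. Also $g\ne0$ because $d\neq 0$.

From $ad-bc=1$ we get $d\theta-b=t/y$, so
$$f=g(\tilde h-q\theta)+qu't/y.$$
By (1) and the tests in Algorithm 2,
$$\|d\|\le\|y\|+\|c\|_\infty\|t\|\le3n\sigma+3n^{3/2}\sigma^2s\le n^{10}P^3\sigma .$$
Thus $\|g\|\le n^{21/2}P^4\sigma$. We also have $\|\tilde h-q\theta\|\le2\sqrt n$ and
$$\|qu't/y\|\le\frac{\sigma^3\cdot\sqrt nP\cdot\sqrt n\,s}{n\sigma}=n^8P^4\sigma.$$
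It follows that $\|f\|,\|g\|\le n^{12}P^4\sigma$, so we may take $c_0=4C_1+16$.

*Part 2.* Let $\mathfrak p_1,\dots,\mathfrak p_k$ be the primes of norm at most $12\ln^2\Delta$. There are polynomially many. Factor $I$, and let $S$ consist of the $\mathfrak p_i$ and the primes dividing $I$. Apply Theorem 4. The valuations of the resulting generators span the lattice of all class group relations on $S$. Integer linear algebra then gives $h_K$ and expresses the class of $I$ in terms of the $\mathfrak p_i$.

Let $M$ be the bit length of $h_K$. Since $h_K$ is odd, powers of two are invertible modulo $h_K$. We can therefore choose the exponent of $\mathfrak p_i$ to have the form $E_i=e_i2^{(i-1)M}$ with $0\le e_i<h_K$. Linear algebra again gives an $S$-unit $\alpha$, as a power product of polynomial size, with
$$I=\alpha\prod_i\mathfrak p_i^{E_i}.$$

Write $\alpha/N(\alpha)^{1/n}=e^{\psi}$, where $\psi\in\mathbb C^{n/2}$ is obtained by taking logarithms factor by factor. Then $\|\psi\|_\infty\le2^{\mathrm{poly}(n)}$, and $\psi$ can be computed to polynomially many bits. Choose a polynomially bounded $J\ge kM$ with $2^J\ge\|\psi\|_\infty$. Here and below, polynomial bounds may also depend on the input length.

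The binary expansions of the $E_i$ occupy disjoint positions. Hence there are $\mathfrak q_1,\dots,\mathfrak q_J\in\{R,\mathfrak p_1,\dots,\mathfrak p_k\}$ with $\prod_i\mathfrak p_i^{E_i}=\prod_{l}\mathfrak q_l^{2^{J-l}}$. Define lattices in $\mathcal X$ by
$$\mathfrak a_0=e^{\psi/2^J}R,\qquad\mathfrak a_l=\mathfrak a_{l-1}^2\,\tilde{\mathfrak q}_l\quad(1\le l\le J).$$
Then $\mathfrak a_J=\tilde I$.

We compute a $T$-certificate for each $\mathfrak a_l$ in turn. For $\mathfrak a_0$, take $e^{\pm\psi/2^J}$. Given a $T$-certificate for $\mathfrak a_{l-1}$, Lemma 14 gives a $(T/n^3)$-certificate $(u,u')$ for $\mathfrak a_{l-1}^2$. We have $N(\mathfrak q_l)\in\mathfrak q_l$, $\ 1\in\mathfrak q_l^{-1}$ and $N(\mathfrak q_l)\le n^3$. Therefore
$$\big(u\,N(\mathfrak q_l)^{1-1/n},\ \ u'N(\mathfrak q_l)^{1/n}\big)$$
is a $T$-certificate for $\mathfrak a_l$.

It remains to check that the descriptions stay short. Let $u_l\in\mathfrak a_l$ be the first certificate vector, and store $\mathfrak a_l$ as $u_lI_l$. The fractional ideal $I_l$ is the inverse of an integral ideal of norm $N(u_l)\le T^n$, so it has an exact description of polynomial size.

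Since $N(u_l)\ge1$ and $\|u_l\|\le T$, every coordinate of $u_l$ has modulus between $(\sqrt nT)^{-n}$ and $\sqrt nT$. We have $u_l=u_{l-1}^2\gamma_l/N(\mathfrak q_l)^{1/n}$ with $\gamma_l\in I_{l-1}^2\mathfrak q_l$ known exactly, and these bounds show that $\gamma_l$ has polynomial size. Each step of this recurrence loses only polynomially many bits of precision. So all the $u_l$ can be evaluated to any polynomial precision in polynomial time.

Finally, $x=N(I)^{1/n}u_J$ is a nonzero element of $I\subseteq R$, and rounding recovers it exactly. Its length is at most $TN(I)^{1/n}\le q^{1/3}\lambda_1(I)$. ∎

## 6 Keys of Length Independent of the Modulus

Lemma 13 also applies to a single prime ideal, with no squaring. This gives shorter keys from an average-case assumption.

**Theorem 15.** *Assume GRH, and let $n^{C_0}\le q\le2^n$. With a factoring oracle one can sample, in expected polynomial time, $h\in R_q$ and $f,g\in R$ with $g\ne0$, $gh=f\bmod q$ and $\|f\|,\|g\|\le4nP$, such that the following holds. If a polynomial-time algorithm $\mathcal A$ distinguishes $h$ from uniform with advantage $\epsilon\ge1/\mathrm{poly}(n)$, then a quantum polynomial-time algorithm finds a nonzero vector of length at most $n^{7/2}q$ in at least an $\epsilon/3$ fraction of the ideals $\mathfrak p\in\mathcal P$.*

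*Proof.* Draw $\mathfrak p$ and a short $g\in\mathfrak p$ by Lemma 8(a). Draw $\beta$ uniformly from $\mathfrak p^{-1}/R$, and draw $t\leftarrow D_{1/q}$, repeating if $\|t\|>\sqrt n/q$. Put
$$\tilde h=\lfloor q(\beta+t)\rceil,\qquad h=\tilde h\bmod q,\qquad f=g(\tilde h-q\beta).$$
Since $g\beta\in R$, we have $f\in R$ and $f=gh\bmod q$. Since $\|\tilde h-q\beta\|\le2\sqrt n$, we have $\|f\|\le2n\|g\|\le4nP$.

By averaging, the advantage of $\mathcal A$ given $\mathfrak p$ is at least $\epsilon/2$ for at least an $\epsilon/3$ fraction of $\mathcal P$. Fix such a prime, and let
$$\Psi(t)=\mathbf E\big[\mathcal A(\lfloor q(\beta+t)\rceil\bmod q)-\mathcal A(U)\big].$$
This function is periodic modulo $\mathfrak p^{-1}$ and has mean zero on $K_{\mathbb R}/\mathfrak p^{-1}$.

Apply Lemma 13 with $\mathcal L=\mathfrak p^{-1}$, $\ s=1/q$, $\ \tau=n$ and $L=n\ln(\sqrt n\,q)$. Here $\delta=1/(n^2q)\le N(\mathfrak p)^{-1/n}$. Condition (i) holds with $\epsilon/3$, because $p(v^j(L))$ is negligible by Lemma 2(a). For (ii), draw $z\leftarrow D_{R,\sqrt r}$ and $\eta\leftarrow D_{\sqrt v}$, and run the experiment defining $\Psi(zt+\eta)$. Periodicity and Claim 7 give the required mean. The lemma returns a nonzero vector of $\mathfrak p$ of length at most $n^{7/2}q$. ∎

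## 7 Discussion

Theorem 1 bases decision NTRU, with polynomial modulus and keys well below $\sqrt q$, on the same worst-case problem that underlies Ring-LWE. The main step is a fractional linear map that uses short vectors of $\mathfrak a^{\pm1}$ to test closeness to $\mathfrak a^2$, so that a distinguisher can square an ideal without lengthening its certificate.

The result is asymptotic, and we have not optimized the powers of $n$. Three questions remain open: whether the worst-case reduction extends to keys much shorter than $q^{1/3}$, whether key generation can avoid factoring, and whether a similar theorem holds for $f$ and $g$ with independent small coefficients.
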